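# Distribution-free optimal rates for local averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best rate of convergence that regression estimators with probability weights can achieve when the design distribution is only assumed to have bounded support. Classical local averaging estimators are known to achieve the minimax rate $n^{-2p/(2p+d)}$ under every such design for smoothness $p\le1$. We show that probability weights achieve it, with no logarithmic loss, for all $p\le 2$, and that they cannot benefit from smoothness beyond $p=2$. The estimator is an Epanechnikov smoother whose center and radius solve a quadratic program. For $1\le p\le2$, an unweighted average of a fixed number of observations can be optimal if and only if $d\ge2p$. The upper bounds follow from a moment inequality for the distance between a sample point and a zonoid depth region.

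*Keywords:* local averaging; minimax rates; nearest neighbors; probability weights; zonoid depth.

## 1. Introduction

We consider the regression problem in which $m(x)=E[Y\mid X=x]$ is to be estimated from independent copies $(X_i,Y_i)$, $i=1,\dots,n$, of $(X,Y)$. The covariate $X$ takes values in the ball $B=\{x\in\mathbb R^d:\|x\|\le1/2\}$, and its distribution is otherwise arbitrary. The response may be real or may take values in a separable Hilbert space. We assume that $E[\|Y-m(X)\|^2\mid X]\le\sigma^2$. The risk of an estimator is $R(\hat m)=E\|\hat m(X)-m(X)\|^2$, where $X$ is independent of the sample.

A *local averaging* estimator has the form

$$
\hat m(x)=\sum_{i=1}^nW_i(x)Y_i,\qquad W_i(x)\ge0,\qquad\sum_{i=1}^nW_i(x)=1, \tag{1.1}
$$

where the weights depend on $x,X_1,\dots,X_n$ only. These are the *probability weights* of Stone [23]. They do not extrapolate: estimated probabilities lie in $[0,1]$, estimated distribution functions are monotone, and any convex constraint on the responses is inherited by $\hat m$.

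For $0<p\le2$, let $\mathcal F(p,L)$ be the class of functions $m$ such that, for every $x\in B$, some linear map $A_x$ of norm at most $L$ satisfies

$$
\|m(y)-m(x)-A_x(y-x)\|\le L\|y-x\|^p\qquad\text{for all }y\in B. \tag{1.2}
$$

This class contains the usual Hölder ball of order $p$. For $p>2$, we write $\mathcal F(p,L)$ for the functions whose derivatives up to order $\lceil p\rceil-1$ are bounded by $L$, the highest ones being $(p-\lceil p\rceil+1)$-Hölder with constant $L$. No estimator has a worst-case risk of smaller order than $n^{-2p/(2p+d)}$ over $\mathcal F(p,L)$; see Stone [24] and Györfi *et al.* [12], Chapter 3.

For $p\le1$, partitioning and kernel estimators achieve this rate under every design, and so does the $k$-nearest-neighbor ($k$NN) estimator when $d\ge3$; see [12], Chapters 4–6. For $p>1$, the available results on local averaging rely on the design. Whether $k$NN is optimal for $1<p\le3/2$ under the *uniform* design was an open problem, which Ayano [3] solved affirmatively. Rates corresponding to $p=2$ have been obtained under smoothness or positivity assumptions on a design density; see Mammen and Marron [19], Hall, Wolff and Yao [14] and, for classification, Samworth [21]. Optimal rates under arbitrary designs are available for truncated least squares estimators (Kohler [16]), but these are not of the form (1.1).

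This leaves the following question, which to our knowledge has not been answered: *can probability weights exploit any smoothness beyond $p=1$ without assumptions on the design?* There is reason to doubt it. Nonnegative weights can cancel the linear term in (1.2) only if the observations surround $x$. An arbitrary design may put all of its mass on convex surfaces, or have gaps at every scale. The $k$NN estimator indeed never improves on the rate for $p=1$ in the worst case, even when $m$ is linear (Theorem 4.1(iii)).

We answer the question completely. Over all designs on $B$ and all $m\in\mathcal F(p,L)$, the best rate attainable by probability weights is

$$
n^{-2q/(2q+d)},\qquad q=\min(p,2). \tag{1.3}
$$

Positivity therefore costs at most a constant factor for $p\le2$, and additional smoothness cannot be used.

The paper is organized as follows. Section 2 recalls zonoid regions (Section 2.1) and states the moment inequality on which the upper bounds rest (Section 2.2). Section 3 defines the estimators (Section 3.1) and gives their rates (Section 3.2). Section 4 provides matching lower bounds, and Section 5 describes some further consequences. Proofs are given in the Appendix. Throughout, $c_d$ is a positive constant that depends only on $d$ and may change from line to line.

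## 2. Balanced neighbors

In this section, we show that a typical point has many neighbors whose centroid is much closer to it than the neighbors themselves are.

### 2.1. Zonoid regions

For integers $1\le k\le N$, let

$$
\mathcal W_{N,k}=\Big\{w\in\mathbb R^N:\ 0\le w_i\le 1/k,\ \sum_{i=1}^Nw_i=1\Big\}.
$$

Thus $\mathcal W_{N,1}$ is the set of all probability weights, and $\|w\|^2\le1/k$ on $\mathcal W_{N,k}$. Given points $z_1,\dots,z_N$ in a Euclidean space, the set

$$
Z_k(z_1,\dots,z_N)=\Big\{\sum_{i=1}^Nw_iz_i:\ w\in\mathcal W_{N,k}\Big\}
$$

is the *zonoid depth region* of order $k/N$ of Koshevoy and Mosler [18]. It is nonempty, compact and convex, and it contains the mean of any $k$ of the points. Consequently:

(Z) *A halfspace that is disjoint from $Z_k(z_1,\dots,z_N)$ contains fewer than $k$ of the $z_i$'s, counted with multiplicity.*

### 2.2. Balanced neighborhoods

For $x\in B$ and $w\in\mathcal W_{n,1}$, put

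$$
b_x(w)=\sum_{i=1}^nw_i(X_i-x),\qquad v_x(w)=\sum_{i=1}^nw_i\|X_i-x\|^2,
$$

and define the *imbalance* of $w$ at $x$ as

$$
\Delta_x(w)=\big(\|b_x(w)\|^2+v_x(w)^2\big)^{1/2}.
$$

Since $B$ has diameter one, we have $\|b_x\|\le1$, $v_x\le1$ and $\Delta_x\le\sqrt2$.

If $w$ is spread over a ball of radius $r$ about $x$, then $v_x(w)\le r^2$, but $\|b_x(w)\|$ is generally of order $r$. An imbalance of order $r^2$ therefore requires the neighbors to be both close to $x$ and balanced around it. The smallest imbalance attainable with weights at most $1/k$ is

$$
\delta_k(x)=\min_{w\in\mathcal W_{n,k}}\Delta_x(w).
$$

Equivalently, $\delta_k(x)$ is the distance from the origin to the region $Z_k$ of the lifted points $(X_i-x,\|X_i-x\|^2)\in\mathbb R^{d+1}$.

**Theorem 2.1.** *For every distribution of $X$ on $B$ and all $1\le k\le n$,*

$$
E\big[\delta_k(X)^{d/2}\big]\le c_d\,\frac kn.
$$

The order cannot be improved. Indeed, $\delta_k(x)$ is at least the mean squared distance from $x$ to its $k$ nearest neighbors, which is of order $(k/n)^{2/d}$ under the uniform design. Distribution-free bounds of this order for ordinary neighbor distances are classical; see [12], Chapter 6, and Biau and Devroye [4], Chapter 2. Theorem 2.1 says that the centroid can be brought to within the *square* of that distance at no additional cost in order.

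The proof combines the lifting to a paraboloid (Edelsbrunner and Seidel [8]) with an averaged form of the argument that Dudley [7] and Bronshtein and Ivanov [5] used to approximate convex bodies by polytopes.

## 3. Balanced local averaging

We first define the estimators, and then state the main result of the paper.

### 3.1. Definition and basic properties

Fix a bandwidth $h\in(0,1]$ and put $\lambda=nh^{d+4}$. We define $\hat m_h$ by (1.1), with weights

$$
W(x)=\operatorname*{arg\,min}_{w\in\mathcal W_{n,1}}\big\{\Delta_x(w)^2+\lambda\|w\|^2\big\}. \tag{3.1}
$$

The objective is a strictly convex quadratic function of $w$. The minimizer is therefore unique and continuous in $(x,X_1,\dots,X_n)$. It involves neither $p$, $L$ nor $\sigma$, and it is defined for every sample.

Write $b$ and $v$ for the values of $b_x$ and $v_x$ at the minimizer. The Karush–Kuhn–Tucker conditions give, for some $a\in\mathbb R$,

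$$
W_i(x)=\lambda^{-1}\big(a-\langle b,X_i-x\rangle-v\|X_i-x\|^2\big)_+ .
$$

If $v=0$, all the weight is on observations equal to $x$. Otherwise, $W_i(x)$ is proportional to $(\rho^2-\|X_i-\tilde x\|^2)_+$, where $\tilde x=x-b/(2v)$ and $\rho>0$. Hence $\hat m_h(x)$ is a Nadaraya–Watson estimate with the Epanechnikov kernel, whose window has been moved and resized.

We also consider an unweighted version. For $1\le k\le n$, let $S_k(x)$ be the $k$-element subset $S$ of $\{1,\dots,n\}$ that minimizes $\Delta_x(\mathbf 1_S/k)$, with ties broken lexicographically, and put

$$
\tilde m_k(x)=\frac1k\sum_{i\in S_k(x)}Y_i .
$$

Exact minimization over subsets is not essential. The proof only uses a subset obtained by rounding the solution of a convex program (Lemma A.3).

The idea of balancing a neighborhood is not new.

- Chaudhuri [6] and Sánchez, Pla and Ferri [22] select neighbors greedily so as to keep their centroid near $x$.
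- Mammen and Marron [19] recenter kernel smoothers, and Hall and Presnell [13] tilt kernel weights.
- Gupta, Gray and Olshen [11] and Abadie and L'Hour [1] choose probability weights by penalizing $b_x(w)$.
- Choosing weights to minimize a bound on the mean squared error goes back at least to Sacks and Ylvisaker [20]. Anava and Levy [2] do so for nearest neighbors and Lipschitz functions.
- Hayakawa [15] uses halfspace depth to analyze positive weights in kernel quadrature.

Our contribution is the guarantee under arbitrary designs.

### 3.2. Rates of convergence

**Theorem 3.1.** *Let $0<p\le2$ and $m\in\mathcal F(p,L)$. For every distribution of $X$ on $B$, every $n\ge1$ and every $h\in(0,1]$,*

$$
R(\hat m_h)\le c_d\Big(L^2h^{2p}+\frac{\sigma^2+L^2}{nh^d}\Big).
$$

*In particular, $h=n^{-1/(2p+d)}$ gives $R(\hat m_h)\le c_d(\sigma^2+L^2)\,n^{-2p/(2p+d)}$.*

This is the bias–variance bound that a local linear smoother enjoys under a regular design (Fan [9]). Here it holds in finite samples, under every design, and with nonnegative weights. The bound on $A_x$ in (1.2) cannot be dropped, since (1.1) does not reproduce linear functions outside the convex hull of the sample.

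The weights (3.1) use fewer observations where balancing is difficult. In sufficiently high dimension, this local adaptation is unnecessary.

**Theorem 3.2.** *Let $1\le p\le2$ and $m\in\mathcal F(p,L)$. For every distribution of $X$ on $B$ and all $1\le k\le n$,*

$$
R(\tilde m_k)\le c_d\Big(L^2\Big(\frac kn\Big)^{\min(1,\,2p/d)}+\frac{\sigma^2+L^2}{k}\Big).
$$

*If $d\ge2p$, the choice $k=\lceil n^{2p/(2p+d)}\rceil$ gives the rate $n^{-2p/(2p+d)}$. If $d<2p$, the choice $k=\lceil n^{1/2}\rceil$ gives the rate $n^{-1/2}$.*

## 4. Lower bounds

For $p\le2$, Theorem 3.1 matches the minimax lower bound over all estimators. The next result covers the remaining cases. We write $x_1,\dots,x_d$ for the coordinate functions.

**Theorem 4.1.** *Let $Y=m(X)+\sigma N$, where $\sigma>0$ and $N$ is standard normal and independent of $X$. There is a constant $c>0$, depending only on $d$ and $\sigma$, such that the following statements hold for every $n$.*

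*(i) Let $X$ be uniform on $B$. Every estimator of the form (1.1) has risk at least $c\,n^{-4/(4+d)}$ for at least one of the functions $m(x)=x_1,\dots,x_d,\|x\|^2$.*

*(ii) Let $m(x)=x_1$, and let $k$ be nonrandom. There is a design under which every estimator (1.1) that gives weight $1/k$ to $k$ observations has risk at least $c\,n^{-1/2}$.*

*(iii) Let $m(x)=x_1$, and let $k$ be nonrandom. There is a design under which the $k$NN estimator has risk at least $c\,n^{-2/(2+d)}$.*

For $p>2$, the class $\mathcal F(p,L)$ is contained in $\mathcal F(2,c_dL)$, and it contains fixed multiples of the functions in (i). Multiplying $m$ by a constant only changes $c$. Theorems 3.1 and 4.1(i), together with the minimax lower bound, therefore establish (1.3).

Part (ii) shows that both rates in Theorem 3.2 are optimal among unweighted averages of a fixed number of observations. In particular, such an average can be minimax for twice differentiable functions if and only if $d\ge4$.

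## 5. Final comments

*Conditional distributions.* Let $Y$ be real and let $\nu$ be a probability measure on $\mathbb R$. Theorem 3.1 applies to the response $\mathbb I[Y\le\cdot\,]\in L^2(\nu)$, with $\sigma^2\le1/4$. The estimator $\sum_iW_i(x)\mathbb I[Y_i\le y]$ is always a distribution function in $y$. Its integrated squared error is $O(n^{-2p/(2p+d)})$ as soon as $x\mapsto P[Y\le\cdot\mid X=x]$ belongs to $\mathcal F(p,L)$ with $p\le2$. This gives a design-free counterpart to the monotone estimator of [14].

*Designs on manifolds.* Suppose that $X$ lies in a finite union of sets $\varphi(B_s)$, where $B_s\subset\mathbb R^s$ is the ball of diameter one and each $\varphi$ satisfies (1.2) with $p=2$ and constant $L_0$. If $w$ is a weight vector on preimages of points of $\varphi(B_s)$, then (1.2) gives

$$
\|b\|\le L_0(\|b'\|+v'),\qquad v\le4L_0^2\,v',
$$

where primes denote quantities computed in $B_s$. Assign each point to one of the sets $\varphi(B_s)$. Apply Lemma A.2 in $B_s$ to each set that receives more than $k$ points, and use $\Delta_x\le\sqrt2$ for the other points. This proves Theorem 2.1 with $s$ in place of $d$ and a constant that depends on the parametrization. The proof of Theorem 3.1 is then unchanged, with $\lambda=nh^{s+4}$, and gives the rate $n^{-2p/(2p+s)}$. The maps $\varphi$ need not be known.

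*Noiseless observations.* If $\sigma=0$, take weights that attain $\delta_1(x)$. By (A.1) below and Theorem 2.1,

$$
E\|\hat m(X)-m(X)\|^{d/p}\le c_d(2L)^{d/p}/n .
$$

For $p\le\min(2,d)$, the $L_1$ error is therefore $O(n^{-p/d})$ under every design. This is the order of the minimax lower bound of Kohler and Krzyżak [17].

We have not optimized the dependence of the constants on $d$, and we do not address consistency for regression functions that are merely measurable.

## Appendix: Proofs

We start with three deterministic lemmas.

**Lemma A.1.** *Let $z_1,\dots,z_N$ belong to the closed unit ball of $\mathbb R^{d+1}$, let $1\le\ell\le N$, and put $K=Z_\ell(z_1,\dots,z_N)$. Then*

$$
\sum_{j=1}^N\operatorname{dist}(z_j,K)^{d/2}\le c_d\,\ell .
$$

**Proof.** Let $\pi$ be the metric projection onto $K$, and let $\mathbb S$ be the sphere of radius $2$ centered at the origin. Since $K$ lies in the unit ball, $\|y-\pi(y)\|\ge1$ for $y\in\mathbb S$. Define

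$$
u(y)=\frac{y-\pi(y)}{\|y-\pi(y)\|},\qquad H(y)=\{z:\langle z-\pi(y),u(y)\rangle>0\}.
$$

The halfspace $H(y)$ is disjoint from $K$. By (Z), it contains fewer than $\ell$ of the $z_j$'s.

The maps $\pi$ and $y\mapsto y-\pi(y)$ are both 1-Lipschitz. On vectors of norm at least one, normalization is the metric projection onto the unit ball, and so is 1-Lipschitz too. Hence $u$ is 1-Lipschitz on $\mathbb S$.

Fix $j$ with $t_j=\operatorname{dist}(z_j,K)>0$, and note that $t_j\le2$. The ray from $\pi(z_j)$ through $z_j$ meets $\mathbb S$ at a point $y_j$, for which $\pi(y_j)=\pi(z_j)$ and $z_j=\pi(y_j)+t_ju(y_j)$.

Let $y\in\mathbb S$ satisfy $\|y-y_j\|\le\sqrt{t_j}/2$. Then

$$
\langle u(y_j),u(y)\rangle=1-\tfrac12\|u(y_j)-u(y)\|^2\ge1-t_j/8\ge3/4 .
$$

Since $\pi(y)\in K$, we have $\langle\pi(y_j)-\pi(y),u(y_j)\rangle\ge0$. Therefore

$$
\langle\pi(y_j)-\pi(y),u(y)\rangle\ge\langle\pi(y_j)-\pi(y),u(y)-u(y_j)\rangle\ge-t_j/4 .
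$$

Combining the last two displays gives

$$
\langle z_j-\pi(y),u(y)\rangle\ge3t_j/4-t_j/4>0,
$$

that is, $z_j\in H(y)$.

Now let $V$ be uniform on the $d$-dimensional sphere $\mathbb S$. For $0<r\le1$, the points of $\mathbb S$ within distance $r$ of a given point of $\mathbb S$ have probability at least $\kappa_dr^d$, for some $\kappa_d>0$. Thus $P[z_j\in H(V)]\ge\kappa_d2^{-d}t_j^{d/2}$. Summing over $j$ yields

$$
\kappa_d2^{-d}\sum_{j=1}^Nt_j^{d/2}\le E\big[\#\{j:z_j\in H(V)\}\big]\le\ell .\qquad\square
$$

**Lemma A.2.** *Let $\xi_1,\dots,\xi_{n+1}\in B$ and $1\le k\le n$. Let $\delta_k^{(j)}$ be the value of $\delta_k(\xi_j)$ computed from the $n$ points $\xi_i$, $i\ne j$. Then*

$$
\sum_{j=1}^{n+1}\big(\delta_k^{(j)}\big)^{d/2}\le c_d\,k .
$$

**Proof.** The points $z_i=(\xi_i,\|\xi_i\|^2)$ lie in the unit ball of $\mathbb R^{d+1}$. Put $K=Z_{k+1}(z_1,\dots,z_{n+1})$ and $t_j=\operatorname{dist}(z_j,K)$.

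Fix $j$, and choose $w\in\mathcal W_{n+1,k+1}$ with $\|\sum_iw_iz_i-z_j\|=t_j$. Since $w_j\le1/(k+1)\le1/2$, the weights $w_i'=w_i/(1-w_j)$, $i\ne j$, sum to one and are at most $1/k$. Moreover, the vector

$$
(b,e):=\sum_{i\ne j}w_i'(z_i-z_j)=\frac{\sum_iw_iz_i-z_j}{1-w_j}\in\mathbb R^d\times\mathbb R
$$

has norm at most $2t_j$.

Here $b=b_{\xi_j}(w')$. Expanding the squares gives

$$
v_{\xi_j}(w')=e-2\langle\xi_j,b\rangle\le|e|+\|b\|,
$$

because $\|\xi_j\|\le1/2$. It follows that $\Delta_{\xi_j}(w')^2\le3(\|b\|^2+e^2)\le12t_j^2$, so that $\delta_k^{(j)}\le4t_j$. Lemma A.1, with $\ell=k+1\le2k$, completes the proof. $\square$

**Lemma A.3.** *For every $x\in B$ and $1\le k\le n$, some $k$-element set $S$ satisfies*

$$
\Delta_x(\mathbf 1_S/k)\le\delta_k(x)+\sqrt2\,(d+2)/k .
$$

**Proof.** Put $\zeta_i=(X_i-x,\|X_i-x\|^2)$, so that $\Delta_x(w)=\|\sum_iw_i\zeta_i\|$ and $\|\zeta_i\|\le\sqrt2$. Let $w^*$ attain $\delta_k(x)$, and let $w$ be an extreme point of the polytope

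$$
\Big\{w\in\mathcal W_{n,k}:\ \sum_iw_i\zeta_i=\sum_iw_i^*\zeta_i\Big\}.
$$

This polytope is cut out of $[0,1/k]^n$ by $d+2$ linear equations. Hence at most $d+2$ coordinates of $w$ lie strictly between $0$ and $1/k$. Their sum is $r/k$ for some integer $r$.

Replace $r$ of these coordinates by $1/k$ and the others by $0$. The resulting vector is of the form $\mathbf 1_S/k$, and $\sum_iw_i\zeta_i$ has moved by at most $\sqrt2(d+2)/k$. $\square$

**Proof of Theorem 2.1.** Apply Lemma A.2 to $X_1,\dots,X_n,X$. By exchangeability, each of the $n+1$ terms has the distribution of $\delta_k(X)^{d/2}$. Taking expectations gives the result. $\square$

**Proof of Theorem 3.1.** Let $w\in\mathcal W_{n,1}$. By (1.2) and Jensen's inequality, which applies because $p\le2$,

$$
\Big\|\sum_iw_im(X_i)-m(x)\Big\|\le L\|b_x(w)\|+L\,v_x(w)^{p/2}\le2L\,\Delta_x(w)^{p/2}. \tag{A.1}
$$

In the last step we used $\|b_x(w)\|\le\|b_x(w)\|^{p/2}$, which holds since $\|b_x(w)\|\le1$.

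Given $X,X_1,\dots,X_n$, the errors $Y_i-m(X_i)$ are independent and centered. Every estimator of the form (1.1) therefore satisfies

$$
R(\hat m)\le4L^2E\big[\Delta_X(W(X))^p\big]+\sigma^2E\|W(X)\|^2 . \tag{A.2}
$$

Put $\varepsilon=1/(nh^d)$. If $\varepsilon>1$, the theorem follows from (A.2), since $\Delta_X^p\le2$ and $\|W\|^2\le1$. We thus assume that $\varepsilon\le1$.

Let $J$ be the minimal value in (3.1) at $x=X$, and define $T\ge0$ by $J=2h^4T^2$. Fix $\tau\ge1$, and put $t=h^2\tau$ and $k=\lceil\lambda/t^2\rceil$. Since $\lambda/t^2=nh^d/\tau^2\le n$, we have $1\le k\le n$.

Evaluating the objective in (3.1) at weights that attain $\delta_k(X)$ gives

$$
J\le\delta_k(X)^2+\lambda/k\le\delta_k(X)^2+t^2 .
$$

Markov's inequality and Theorem 2.1 then yield

$$
P[T>\tau]\le P[\delta_k(X)>t]\le c_d\,\frac{1+nh^d\tau^{-2}}{nh^d\,\tau^{d/2}}\le c_d\big(\varepsilon+\tau^{-5/2}\big),\qquad\tau\ge1 .
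$$

Consequently, for all $0<a\le1$ and $0<q\le2$,

$$
\begin{aligned}
E\min(1,aT^q)&\le a+\int_a^1P\big[T>(s/a)^{1/q}\big]\,ds\\
&\le a+c_d\,\varepsilon+c_d\int_a^\infty(s/a)^{-5/4}\,ds\le c_d(a+\varepsilon).
\end{aligned}\tag{A.3}
$$

It remains to bound the two terms of (A.2). We have $\Delta_X(W)\le\min(\sqrt2,\sqrt J)$, and $\|W\|^2\le\min(1,J/\lambda)$ with $\lambda=h^4/\varepsilon$. Hence

$$
\Delta_X(W)^p\le2\min(1,h^{2p}T^p),\qquad\|W\|^2\le2\min(1,\varepsilon T^2).
$$

By (A.3), the expectations of these quantities are at most $c_d(h^{2p}+\varepsilon)$ and $c_d\,\varepsilon$, respectively. Substituting in (A.2) proves the theorem. $\square$

**Proof of Theorem 3.2.** The weights $W$ of $\tilde m_k$ satisfy $\|W\|^2=1/k$. By Lemma A.3 and $1\le p\le2$,

$$
\Delta_X(W)^p\le2\delta_k(X)^p+c_d/k .
$$

If $p\le d/2$, Jensen's inequality and Theorem 2.1 give $E[\delta_k(X)^p]\le c_d(k/n)^{2p/d}$. If $p>d/2$, then $\delta_k^p\le2\delta_k^{d/2}$ because $\delta_k\le\sqrt2$, so that $E[\delta_k(X)^p]\le c_dk/n$. The result follows from (A.2). $\square$

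**Proof of Theorem 4.1.** In this model, every estimator (1.1) satisfies

$$
R(\hat m)=E\Big[\Big(\sum_iW_i(X)m(X_i)-m(X)\Big)^2\Big]+\sigma^2E\|W(X)\|^2 . \tag{A.4}
$$

(i) Write $b=b_X(W)$ and $v=v_X(W)$. The conditional bias in (A.4) is the $j$th coordinate of $b$ when $m(x)=x_j$. It is $\beta=v+2\langle X,b\rangle$ when $m(x)=\|x\|^2$. Since $\|X\|\le1/2$, we have $v^2\le2\beta^2+2\|b\|^2$. If $R^*$ denotes the largest of the $d+1$ risks, it follows that

$$
E\big[v^2+\sigma^2\|W\|^2\big]\le2(d+1)R^* .
$$

Put $r=n^{-1/(d+4)}$, and let $M$ be the number of $X_i$'s within distance $r$ of $X$. Then $E[M]\le n(2r)^d=2^dr^{-4}$, so that $M\le2^{d+1}r^{-4}$ with probability at least $1/2$.

If $v<r^2/2$, these $M$ observations carry total weight more than $1/2$, and the Cauchy–Schwarz inequality gives $\|W\|^2\ge1/(4M)$. In either case, therefore, on the event above,

$$
v^2+\sigma^2\|W\|^2\ge\min\big(1/4,\ \sigma^22^{-d-3}\big)\,r^4 .
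$$

Taking expectations proves (i).

(ii) Let $e_1$ be the first basis vector. Give mass $k/(4n)$ to $e_1/2$ and the remaining mass to $-e_1/2$. By Markov's inequality, with probability at least $1/2$, at most $k/2$ observations equal $e_1/2$. On this event, the conditional bias at $x=e_1/2$ has absolute value at least $1/2$. By (A.4),

$$
R(\hat m)\ge\frac{k}{32n}+\frac{\sigma^2}{k}\ge\frac{\sigma}{\sqrt{8n}} .
$$

(iii) If $k>n/20$, the design in (ii) gives a risk of at least $1/640$. Assume then that $k\le n/20$, and put $M=\lfloor n/(10k)\rfloor$, so that $M\ge n/(20k)$.

For some $r\ge c_dM^{-1/d}$, we can choose points $g_1,\dots,g_M$ at mutual distances at least $3r$ such that both $g_j$ and $g_j'=g_j+re_1$ lie in $B$. Give mass $k/(4n)$ to each $g_j'$. These masses sum to a number between $1/80$ and $1/40$. Divide the remaining mass equally among the $g_j$'s, so that each receives at least $9k/n$.

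Fix $j$. By Markov's inequality, the probability that more than $k/2$ observations equal $g_j'$ is at most $1/2$. By Chebyshev's inequality, the probability that fewer than $k$ observations equal $g_j$ is at most $1/4$. Hence, with probability at least $1/4$, neither event occurs.

The support point nearest to $g_j'$, other than itself, is $g_j$. So, when neither event occurs, at least half of the $k$ nearest neighbors of $g_j'$ are located at $g_j$, and the others are located at $g_j'$. The conditional bias at $g_j'$ then has absolute value at least $r/2$. By (A.4),

$$
R(\hat m)\ge\frac1{80}\cdot\frac14\cdot\frac{r^2}4+\frac{\sigma^2}k\ge c_d\Big(\frac kn\Big)^{2/d}+\frac{\sigma^2}k\ge c\,n^{-2/(2+d)} .\qquad\square
$$
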